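\documentclass[reqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\lw}{lw}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sh}{sh}

\title{A short proof of the Zaks--Perles--Wills volume conjecture\\ in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

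\begin{document}
\maketitle

\begin{abstract}
Liu, Tang, Tao, and Zhang recently showed that a three-dimensional lattice polytope with $k\ge3$ interior lattice points has volume at most $6(k+1)$, and that $\conv(0,2e_1,3e_2,6(k+1)e_3)$ is the only extremal polytope up to affine unimodular equivalence. We give a short proof in which one estimate for shifted convex bodies handles all lattice widths greater than two. It relies only on classical theorems of convex geometry and uses no computer classification. It also covers $k=2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

By a \emph{convex body} we mean a compact convex subset of $\R^d$ that has interior points, and by a \emph{lattice polytope} a convex body that is a polytope with vertices in $\Z^d$. For a convex body $K$, let $\vol(K)$ be its Euclidean volume and put
\[
 I(K)=|\Int(K)\cap\Z^d|.
\]
We write $K\simeq L$ if some \emph{affine unimodular map}, that is, an affine map carrying $\Z^d$ onto itself, takes $K$ to $L$. Both $\vol$ and $I$ are invariant under these maps.

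Hensley \cite{Hen83} showed that the volume of a lattice polytope $P$ with $I(P)=k\ge1$ is bounded in terms of $d$ and $k$. His bound was improved by Lagarias and Ziegler \cite{LZ91} and by Pikhurko \cite{Pik01}. The largest known examples are the simplices
\[
 S_{d,k}=\conv\bigl(0,s_1e_1,\ldots,s_{d-1}e_{d-1},(k+1)(s_d-1)e_d\bigr)
\]
of Zaks, Perles, and Wills \cite{ZPW82}, where $s_1=2$ and $s_{j+1}=s_1\cdots s_j+1$. The conjecture that they are extremal is stated as follows in \cite[Conjecture~1.5]{BK16}.

\begin{conjecture}\label{conj}
Let $d\ge3$ and $k\ge1$. The simplex $S_{d,k}$ maximizes the volume among lattice polytopes $P\subset\R^d$ with $I(P)=k$. Unless $(d,k)=(3,1)$, every maximizer satisfies $P\simeq S_{d,k}$.
\end{conjecture}

In dimension three, the candidate is $S_{3,k}=\conv(0,2e_1,3e_2,6(k+1)e_3)$. The cases $k=1$ and $k=2$ follow from the computer classifications of Kasprzyk \cite{Kas10} and of Balletti and Kasprzyk \cite{BK16}. All cases $k\ge3$ were settled by Liu, Tang, Tao, and Zhang \cite[Theorem~1.2]{LTTZ26}. We reprove their theorem, together with the case $k=2$. Below, $\lw(P)$ is the lattice width, whose definition is recalled in Section~\ref{sec:prelim}.

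\begin{theorem}\label{thm:main}
Every lattice polytope $P\subset\R^3$ with $k=I(P)\ge2$ satisfies
\[
 \vol(P)\le6(k+1),
\]
with equality exactly when $P\simeq S_{3,k}$. In particular, $\vol(P)<6(k+1)$ whenever $\lw(P)\ge3$.
\end{theorem}

Most of the work in \cite{LTTZ26} concerns $\lw(P)\ge3$. Widths at least nine are handled there by a bound on the three-dimensional flatness constant \cite{ACMS21}. The smaller widths require two sampling inequalities, planar results from \cite{ACFH26,AW12,Boh23}, and an individual argument for each width from three to seven. The argument for width six also uses the classifications in \cite{Kas10,BK16}.

Our proof needs none of these inputs. We replace $P$ by a \emph{shifted} convex body with the same volume and no more interior lattice points. In a shifted body, each section contains several lattice translates of the next one. As a result, either the section areas decay so quickly that the first section controls the whole volume, or the later sections contain enough lattice points to pay for the excess. This gives Theorem~\ref{thm:shifted}, the main new step. The hypothesis $\lw(P)\ge3$ is used only to place two specific points in the shifted body.

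The reduction to shifted bodies is not new. Freyer and Lucas \cite[Theorem~3.1]{FL22} used Blaschke's shaking to compare volumes with lattice point counts. Wang and Xue \cite[Proposition~3.3]{WX26}, in their work on a conjecture of Betke, Henk, and Wills, obtained shifted bodies from diagonal shakings by an extremal argument. We prove the version we need by their methods. For width two we follow \cite[Section~3]{LTTZ26}, except that the planar area bound is now also obtained by shifting.

Section~\ref{sec:prelim} contains the reduction and the planar estimates. Width two, which includes the equality case, is the subject of Section~\ref{sec:two}. The bound for shifted bodies is proved in Section~\ref{sec:shifted} and applied in Section~\ref{sec:large}, where we finish the proof of Theorem~\ref{thm:main}.

\section{Shifted bodies and planar area bounds}\label{sec:prelim}

For a convex body $K\subset\R^d$ and $u\in\R^d$, put
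\[
 \width_u(K)=\max_{p\in K-K}\langle u,p\rangle,
 \qquad
 \lw(K)=\min_{u\in\Z^d\setminus\{0\}}\width_u(K).
\]
We say that $K$ has a \emph{chord of length $\ell$ in direction $u$} if $u\in\Z^d$ is primitive and $\ell u\in K-K$. It then has chords of all smaller lengths in that direction, and a unimodular change of coordinates makes $u=e_d$.

We write $K_t=\{q\in\R^{d-1}:(t,q)\in K\}$ for the sections of $K$. If $t$ is interior to the range of the first coordinate on $K$, then $\Int(K_t)$ is the section of $\Int(K)$ at $t$.

We use four classical theorems; see \cite{Gru07} for the first three.
\begin{itemize}
\item \emph{Brunn--Minkowski.} We have $\vol(K-K)\ge2^d\vol(K)$, and $t\mapsto\vol_{d-1}(K_t)^{1/(d-1)}$ is continuous and concave on the range of the first coordinate.
\item \emph{Blaschke.} Every uniformly bounded sequence of nonempty compact convex sets has a subsequence converging in the Hausdorff metric to a compact convex set.
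\item \emph{Minkowski.} A convex body $D=-D$ with $\vol(D)>2^d$ has a nonzero interior lattice point, and hence a primitive one.
\item \emph{Mahler} \cite{Mah39a}. A planar convex body $D=-D$ and its polar satisfy $\area(D)\area(D^\circ)\ge8$.
\end{itemize}

\subsection{Chords and concave functions}

The second part of the next lemma is an instance of Mahler's transference argument \cite{Mah39b}.

\begin{lemma}\label{lem:chord}
Let $K\subset\R^d$ be a convex body and let $\ell>0$.
\begin{enumerate}
\item If $\vol(K)>\ell^d$, then $K$ has a chord of length greater than $\ell$.
\item If $d=2$ and $\lw(K)\ge3$, then $K$ has a chord of length greater than $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=K-K$. For (i), apply Minkowski's theorem to $D/\ell$, whose volume exceeds $2^d$. In (ii), the body $3D^\circ=\{u:\width_u(K)\le3\}$ has no nonzero interior lattice point, so $\area(D^\circ)\le\frac49$. Mahler's inequality gives $\area(D)\ge18$, and Minkowski's theorem applies to $D/2$.
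\end{proof}

\begin{lemma}\label{lem:concave}
Let $g$ be continuous, nonnegative, and concave on $[0,v]$, where $v>1$. Choose $s$ such that $g(t)\le g(1)+s(1-t)$ on $[0,v]$.
\begin{enumerate}
\item If $\frac32\le v\le2$, then $\int_0^vg\le\frac94g(1)$. For $v=\frac32$, equality implies $g(t)=(3-2t)g(1)$.
\item If $v\ge2$, then
\[
 \int_0^2g^2\le2g(1)^2+\frac23s^2\le\frac83g(1)^2.
\]
If both inequalities are equalities, then $g(0)=2g(1)$ or $g(2)=2g(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $g(0),g(v)\ge0$, we have $-g(1)\le s\le g(1)/(v-1)$. In (i), this yields
\[
 \int_0^vg\le vg(1)+\frac{v(2-v)}2s\le\frac{v^2}{2(v-1)}g(1)\le\frac94g(1),
\]
the last step because $(2v-3)(v-3)\le0$. Equality for $v=\frac32$ requires $g(t)=g(1)+s(1-t)$ and $s=2g(1)$. For (ii), integrate $(g(1)+s(1-t))^2$ over $[0,2]$ and use $|s|\le g(1)$. Equality throughout requires $g(t)=g(1)+s(1-t)$ on $[0,2]$ and $s=\pm g(1)$.
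\end{proof}

\subsection{Reduction to shifted bodies}

Put $e_{d+1}=0$. A convex body $K\subset\R^d_{\ge0}$ is \emph{shifted} if
\begin{equation}\label{eq:shifted}
 p+t(e_{i+1}-e_i)\in K\qquad(p\in K,\ 1\le i\le d,\ 0\le t\le p_i).
\end{equation}
By iteration, a point stays in $K$ when part of one coordinate is discarded or transferred to any later coordinate. Up to reversing the order of the coordinates, these are the fully shifted bodies of \cite{WX26}. They are continuous analogues of Borel-fixed sets of monomials; compare \cite{FuL25}.

\begin{proposition}\label{prop:shift}
Let $K\subset\R^d$ be a convex body. Suppose that, for each $i$, the projection of $K$ to the first $i$ coordinates has a chord of length $c_i>0$ in direction $e_i$. Let $b_1\le\cdots\le b_d$ be the numbers $c_i$ in increasing order. Then there is a shifted convex body $K^*$ with
\[
 \vol(K^*)=\vol(K),\qquad I(K^*)\le I(K),\qquad b_1e_1,\ldots,b_de_d\in K^*.
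\]
\end{proposition}

\begin{proof}
Fix an index $i$ and a vector $u\in\Z^d$ with $u_i=1$. Every convex body $L$ can be written as
\[
 L=\{q+tu:q\in\Pi,\ \alpha(q)\le t\le\beta(q)\},
\]
where $\Pi$ is its projection along $u$ to the hyperplane $q_i=0$, the function $\alpha$ is convex, and $\beta$ is concave. Its \emph{shaking} along $u$ is the convex body
\[
 \sh(L)=\{q+tu:q\in\Pi,\ 0\le t\le\beta(q)-\alpha(q)\}.
\]
Shaking preserves volume and inclusions, and $\Pi\subset\sh(L)$. Moreover, $I(\sh(L))\le I(L)$. Indeed, the interiors of both bodies are obtained by taking $q$ in the relative interior of $\Pi$ and making the inequalities strict. The point $q+tu$ is integral exactly when $q$ and $t$ are, and no open interval of length $\lambda$ contains fewer integers than $(0,\lambda)$.

First shake $K$ along $e_d,e_{d-1},\ldots,e_1$, in this order. The result lies in $\R^d_{\ge0}$. Each step produces a body containing a coordinate projection of the preceding one, so the result contains $0$. For the same reason, just before the step along $e_i$, the body contains the projection of $K$ to $\R^i\times\{0\}$. That step therefore produces a point $(*,\ldots,*,c_i,0,\ldots,0)$, and the remaining steps project it to $c_ie_i$. After permuting coordinates, we have a body containing
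\[
 T=\conv(0,b_1e_1,\ldots,b_de_d)=\Bigl\{p\in\R^d_{\ge0}:\sum_jp_j/b_j\le1\Bigr\}.
\]
This simplex is shifted because $b_1\le\cdots\le b_d$.

Thus the family $\mathcal F$ of convex bodies $L$ with
\[
 T\subset L\subset\R^d_{\ge0},\qquad\vol(L)=\vol(K),\qquad I(L)\le I(K)
\]
is nonempty. It is uniformly bounded, since its members contain $T$ and have fixed volume. It is closed in the Hausdorff metric, since volume is continuous and an interior point of a limit is interior to all but finitely many terms of the sequence. By Blaschke's theorem, some $K^*\in\mathcal F$ minimizes
\[
 \Phi(L)=\int_L\sum_{j=1}^d(d+1-j)p_j\,dp.
\]
Fix $i$ and shake $K^*$ along $u=e_i-e_{i+1}$. Here $\alpha\ge0$, and each point $p=q+tu$ moves to $p-\alpha(q)u$, where $\alpha(q)\le p_i$. So $\sh(K^*)\subset\R^d_{\ge0}$. As $\sh(T)=T$, it follows that $\sh(K^*)\in\mathcal F$. The linear form in $\Phi$ takes the value $1$ on $u$, whence
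\[
 0\ge\Phi(K^*)-\Phi(\sh(K^*))=\int_\Pi\alpha(q)\bigl(\beta(q)-\alpha(q)\bigr)\,dq.
\]
Hence $\alpha$ vanishes on the relative interior of $\Pi$. The bodies $K^*$ and $\sh(K^*)$ then have the same interior, so they coincide. This is \eqref{eq:shifted} for the index $i$.
\end{proof}

\subsection{Shifted bodies in the plane}

Parts (ii) and (iii) below correspond to bounds of Bohnert \cite[Theorem~1.2]{Boh23} for general planar bodies. For shifted bodies they can be checked directly.

\begin{lemma}\label{lem:planar}
Let $C$ be a shifted convex body in the $(y,z)$-plane, on which $y$ ranges over $[0,v]$, and let $n=I(C)$.
\begin{enumerate}
\item We have $\area(C\cap\{y\ge1\})\le\frac32n+\frac12$.
\item If $v\ge2$, then $\area(C)\le2n+\frac52$.
\item If $v\ge\frac32$, then $\area(C)\le\frac94(n+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $C=\{(y,z):0\le y\le v,\ 0\le z\le g(y)\}$. The function $g$ is concave, and $g(y)+y$ is nonincreasing by \eqref{eq:shifted}. For each integer $i$ with $1\le i<v$, let $n_i$ count the interior lattice points on the line $y=i$. Then $g(i)\le n_i+1$, so
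\[
 \area(C\cap\{i\le y\le i+1\})\le\int_0^1(n_i+1-t)\,dt=n_i+\frac12.
\]
For every such $i$ except the largest, $g(i)\ge v-i>1$. In that case $n_i\ge1$ and $n_i+\frac12\le\frac32n_i$. Summing over $i$ proves (i).

If $v\ge2$, then concavity gives $\int_0^2g\le2g(1)\le2(n_1+1)$. Adding the strips with $i\ge2$, we get
\[
 \area(C)\le2(n_1+1)+\frac32(n-n_1)+\frac12\le2n+\frac52.
\]
This proves (ii). It also proves (iii) for $v>2$, since then $n\ge n_1\ge1$. For $\frac32\le v\le2$, part (iii) follows from Lemma~\ref{lem:concave}(i) and $g(1)\le n+1$.
\end{proof}

\section{Width two and the extremal simplex}\label{sec:two}

As in \cite[Section~3]{LTTZ26}, we compare a polytope of width two with its middle section, a half-integral polygon. The inequality in the next lemma is due to Bohnert \cite{Boh23}; with its equality case, it is \cite[Lemma~3.1]{LTTZ26}.

\begin{lemma}\label{lem:half}
Let $M$ be a convex polygon with vertices in $\frac12\Z^2$ and $k=I(M)\ge2$. Then $\area(M)\le\frac94(k+1)$, and equality implies
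\[
 M\simeq M_k:=\conv\bigl\{(0,0),(\tfrac32,0),(0,3(k+1))\bigr\}.
\]
\end{lemma}

\begin{proof}
As $\area(M_k)=\frac94(k+1)$, it suffices to assume $\area(M)\ge\frac94(k+1)$ and show that $M\simeq M_k$.

Suppose that $\lw(M)\ge2$. Since $\area(M)>4$, Lemma~\ref{lem:chord}(i) gives a chord of length $2$, which we may take in direction $e_2$. Proposition~\ref{prop:shift} with $c_1=c_2=2$ and Lemma~\ref{lem:planar}(ii) then give $\area(M)\le2k+\frac52<\frac94(k+1)$, a contradiction.

Hence the half-integer $\lw(M)$ is at most $\frac32$. Choose unimodular coordinates $(y,z)$ in which $y$ realizes this width. The range of $y$ has endpoints in $\frac12\Z$ and an integer in its interior. After a translation and a reflection, it is $[\frac12,\frac32]$ or $[0,\frac32]$. The length $g(y)$ of the vertical section of $M$ is concave, and $g(1)\le k+1$. The first range would give $\area(M)\le g(1)\le k+1$, so the range is $[0,\frac32]$. Lemma~\ref{lem:concave}(i) now forces
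\[
 g(y)=(k+1)(3-2y).
\]
The upper and lower boundary functions of $M$ are concave and convex, respectively, and differ by the affine function $g$. So both are affine, and $M$ is a triangle with an edge on $y=0$ and a vertex on $y=\frac32$.

The open section at $y=1$ has length $k+1$ but contains only $k$ lattice points, so its endpoints are lattice points. The lower edge of $M$ passes through one of them and through the vertex in $\{\frac32\}\times\frac12\Z$, and thus has integer slope. An integral shear and a vertical translation move this edge into the line $z=0$, and they carry $M$ to $M_k$.
\end{proof}

\begin{theorem}\label{thm:two}
If $P\subset\R^3$ is a lattice polytope with $\lw(P)=2$ and $k=I(P)\ge2$, then $\vol(P)\le6(k+1)$. Equality implies $P\simeq S_{3,k}$.
\end{theorem}

\begin{proof}
We may assume that the first coordinate $x$ ranges over $[0,2]$ on $P$. Then $I(P_1)=k$. Each vertex of $P_1$ comes from a vertex of $P$ or from the midpoint of an edge, so it lies in $\frac12\Z^2$. Lemma~\ref{lem:concave}(ii), applied to $\sqrt{\area(P_t)}$, and Lemma~\ref{lem:half} give
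\[
 \vol(P)\le\frac83\area(P_1)\le6(k+1).
\]

Assume that equality holds. After an affine unimodular map of the last two coordinates, $P_1=M_k$. After replacing $x$ by $2-x$ if necessary, $\area(P_0)=4\area(P_1)$. Choose a vertex $(2,q)$ of $P$. The unimodular shear $(x,r)\mapsto(x,r-(x-1)q)$ leaves $P_1$ and all section areas unchanged, so we may assume that $2e_1\in P$. The pyramid with apex $2e_1$ and base $\{0\}\times P_0$ lies in $P$ and has volume $\frac23\area(P_0)=\vol(P)$. It is therefore all of $P$. Hence $P_0=2P_1=2M_k$ and $P=S_{3,k}$.
\end{proof}

\section{A volume bound for shifted bodies}\label{sec:shifted}

The following estimate requires no integrality assumption. We denote the coordinates of $\R^3$ by $(x,y,z)$.

\begin{theorem}\label{thm:shifted}
Let $K\subset\R^3$ be a shifted convex body that contains $(1,\frac32,0)$ and a point with $x>2$. Then
\[
 \vol(K)<6(I(K)+1).
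\]
\end{theorem}

\begin{proof}
Let $[0,a]$ be the range of $x$ on $K$, so that $a>2$. Put $A_t=\area(K_t)$, which is zero for $t>a$. For $0\le t<a$, the section $K_t$ contains $(a-t,0)$ and $(0,a-t)$ and is a shifted planar convex body. The sections shrink as $t$ grows. Thus $f(t)=\sqrt{A_t}$ is nonincreasing and concave on $[0,a]$, and $f(2)>0$. Set
\[
 k_1=I(K_1),\qquad k_2=I(K_2),\qquad m=I(K)-k_1,\qquad\delta=f(1)-f(2).
\]
Then $m$ counts the interior lattice points with $x\ge2$, and $m\ge k_2$.

Since $(\frac32,0)\in K_1$, Lemma~\ref{lem:planar}(iii) gives $\frac83A_1\le6(k_1+1)$. If $f(t)\le f(1)+s(1-t)$ on $[0,a]$, then evaluation at $t=0$ and $t=2$ shows that $0\le s\le\delta$. So Lemma~\ref{lem:concave}(ii) yields
\begin{equation}\label{eq:head}
 \int_0^2A_t\,dt\le\frac83A_1-\frac23\bigl(f(1)^2-\delta^2\bigr)
 \le6(k_1+1)-\frac23f(2)\bigl(f(2)+2\delta\bigr).
\end{equation}

\smallskip\noindent
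\emph{Case 1: $\delta\ge\frac13f(2)$.}
By concavity, $0\le f(t)\le f(2)-\delta(t-2)$ on $[2,a]$. Therefore
\[
 \int_2^aA_t\,dt\le\frac{f(2)^3}{3\delta}\le A_2.
\]
The term subtracted in \eqref{eq:head} is at least $\frac{10}9A_2$. Hence $\vol(K)<6(k_1+1)\le6(I(K)+1)$.

\smallskip\noindent
\emph{Case 2: $\delta<\frac13f(2)$, that is, $A_1<\frac{16}9A_2$.}
Let $B=\area(K_2\cap\{y\ge1\})$. By Lemma~\ref{lem:planar}(i), we have $B\le\frac32k_2+\frac12$. Since $K$ is shifted, $K_1$ contains the three sets
\[
 K_2+(1,0),\qquad\bigl(K_2\cap\{y\le1\}\bigr)+(0,1),\qquad\conv\{(0,0),(1,0),(0,1)\}.
\]
They lie in $\{y\ge1\}$, $\{y\le1,\ z\ge1\}$, and $[0,1]^2$, respectively, so their interiors are disjoint. Consequently,
\[
 \frac{16}9A_2>A_1\ge A_2+(A_2-B)+\frac12\ge2A_2-\frac32k_2.
\]
This gives $0<A_2<\frac{27}4k_2$, and in particular $k_2\ge1$. Next, $K_3+(1,0)\subset K_2\cap\{y\ge1\}$, so $A_3\le B\le2k_2$.

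Finally, translation by $(-2,1,1)$ carries $K\cap\{x\ge4\}$ into
\[
 R=K\cap\{x\ge2,\ y\ge1,\ z\ge1\}.
\]
Since $K$ is closed under decreasing coordinates in $\R^3_{\ge0}$, rounding down the coordinates of an interior point of $R$ produces an interior lattice point of $K$ with $x\ge2$. Hence $m$ unit cubes cover $\Int(R)$, and $\vol(K\cap\{x\ge4\})\le m$.

The parts of $K$ with $2\le x\le3$ and $3\le x\le4$ have volumes at most $A_2$ and $A_3$. Together with \eqref{eq:head} and $1\le k_2\le m$, these bounds give
\begin{align*}
 \vol(K)&\le6(k_1+1)-\frac23A_2+A_2+A_3+m\\
 &\le6(k_1+1)+\Bigl(\frac94+2+1\Bigr)m<6(k_1+m+1)=6(I(K)+1).\qedhere
\end{align*}
\end{proof}

\section{The strict bound for widths at least three}\label{sec:large}

\subsection{Choice of coordinates}

It remains to find coordinates in which Proposition~\ref{prop:shift} supplies the two points required by Theorem~\ref{thm:shifted}.

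\begin{theorem}\label{thm:large}
If $P\subset\R^3$ is a lattice polytope with $\lw(P)\ge3$ and $k=I(P)\ge2$, then $\vol(P)<6(k+1)$.
\end{theorem}

\begin{proof}
Since $k\ge2$, we may assume that $\vol(P)\ge18>(\frac52)^3$. By Lemma~\ref{lem:chord}(i), after a unimodular change of coordinates, $P$ has a chord of length $\frac52$ in direction $e_3$. Let $Q$ be the projection of $P$ to the first two coordinates. It is a lattice polygon, and $\lw(Q)\ge3$ because $\width_u(Q)=\width_{(u,0)}(P)$. A unimodular change of the first two coordinates brings any given chord of $Q$ into direction $e_2$. This does not affect the chords of $P$ in direction $e_3$, and the range of the first coordinate still has length at least $3$.

Suppose first that $P$ has a chord of length $3$ in direction $e_3$. By Lemma~\ref{lem:chord}(ii), $Q$ has a chord of some length $\ell\in(2,3]$. Apply Proposition~\ref{prop:shift} with $(c_1,c_2,c_3)=(3,\ell,3)$. The shifted body $P^*$ contains $\ell e_1$ and $3e_2$. It therefore contains $(1,\frac32,0)$, the midpoint of $2e_1$ and $3e_2$.

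Otherwise, $18\le\vol(P)<3\area(Q)$. The area of a lattice polygon lies in $\frac12\Z$, so $\area(Q)\ge\frac{13}2>(\frac52)^2$. By Lemma~\ref{lem:chord}(i), $Q$ has a chord of length $\frac52$. Apply Proposition~\ref{prop:shift} with $c_1=c_2=c_3=\frac52$. The shifted body $P^*$ contains $(\frac52,0,0)$, and hence also $(1,\frac32,0)$ by \eqref{eq:shifted}.

In both cases, Theorem~\ref{thm:shifted} gives
\[
 \vol(P)=\vol(P^*)<6(I(P^*)+1)\le6(k+1).\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lattice width of $P$ is a positive integer, and it is not $1$ because $P$ has an interior lattice point. If $\lw(P)\ge3$, the strict inequality holds by Theorem~\ref{thm:large}. If $\lw(P)=2$, then Theorem~\ref{thm:two} gives the inequality and shows that equality implies $P\simeq S_{3,k}$.

Conversely, $\vol(S_{3,k})=6(k+1)$. The interior lattice points of $S_{3,k}$ are the positive integer solutions of $\frac x2+\frac y3+\frac z{6(k+1)}<1$, namely $(1,1,1),\ldots,(1,1,k)$. So $I(S_{3,k})=k$, and every $P\simeq S_{3,k}$ attains the bound.
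\end{proof}

\end{document}
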